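# The Exact Cost of Interaction and Depth in Multiplicative Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahramanoğulları showed that the switch rule of deep inference can be restricted by three conditions, called interaction, laziness and depth, without losing completeness for multiplicative linear logic. The resulting system MLSdli has a smaller search space, and its proofs have at most quadratic length. In this paper, we determine how long its shortest proofs can be. Every provable structure with $n$ atoms, units included, has an MLSdli proof of length $O(n\log n/(\log\log n)^2)$. This bound is attained by unit-free structures with pairwise distinct atoms. The unrestricted switch gives proofs of linear length, so the three conditions lengthen proofs by a factor of $\Theta(\log n/(\log\log n)^2)$ in the worst case.

## Introduction

Deep inference [Gug07] allows rules to act anywhere inside a formula. This freedom can shorten proofs considerably [BG09], but it also enlarges the search space. Keeping the short proofs while controlling the nondeterminism is a standing problem of the area [BS25].

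Much of the nondeterminism comes from the switch rule, which moves a structure $U$ into one side $R$ of a conjunction. Building on [Kah06] and on the deep switch of [Str03], Kahramanoğulları [Kah14] imposed three conditions on this rule: $U$ and $R$ contain dual atoms, $U$ is not a disjunction, and $R$ is not a conjunction. The main theorem of [Kah14] states that the resulting system MLSdli is complete for multiplicative linear logic with units. Its simulation of other proof systems rests on the fact that a proof of a structure with $n$ atoms has $O(n^2)$ steps.

Focusing gives another way to control deep inference [CGS11], and the search cost of restricted systems has been studied experimentally [Kah24]. Galor and Schalk [GS24] count rule instances in translations between the sequent calculus and a system with the unrestricted switch. To our knowledge, neither a subquadratic upper bound nor a superlinear lower bound was known for the shortest proofs in MLSdli.

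We strengthen the completeness theorem to an optimal bound on proof length. The worst-case length of a shortest MLSdli proof is
$$\Theta\bigl(n\log n/(\log\log n)^2\bigr).$$
Our argument does not use the completeness of MLSdli, and so it also gives a new proof of it.

Under the three conditions, context travels towards its destination one item at a time, and it pays one step for every disjunction that it enters. A disjunction can be removed by emptying it, which also costs steps. Balancing these two costs saves one factor of $\log\log n$. Choosing the balance separately for each part of the proof saves a second factor. The lower bound shows that nothing more can be saved.

Several ideas come from data structures. The schedule for emptying disjunctions is the counter scheme of Bentley and Saxe [BS80]. Heavy paths and the counting of path changes come from Sleator and Tarjan [ST83], and the splitting of time into dyadic intervals follows offline graph algorithms [Epp94]. The potential in Lemma 2.5 is modelled on the analysis of self-adjusting heaps [HKST21].

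In the following, we first describe sequent proofs as trees of conjunctions. We then prove the upper bound and the lower bound. Logarithms are binary unless a base is shown.

## 1. Deep Inference and Sequentialization

**Definition 1.1.** *Structures* are built from *proper atoms* $a,\bar a,\dots$ and the units $1,\bot$ by *par* $[R⅋T]$ and *copar* $(R\otimes T)$, modulo associativity and commutativity. The units count as dual atoms. Pars and copars are always taken maximal. The arguments of a copar are its *factors*, and those of a par are its *components*. A structure that is not a par is its own only component. The *size* of a structure is its number of atom occurrences. Two structures *interact* if one contains the dual of an atom of the other.

**Definition 1.2** [Kah14]**.** Read from conclusion to premise, the system MLSu consists of the following rewritings, applied in any context:
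$$\mathsf{ai}{\downarrow}:[a⅋\bar a]\to1,\qquad \mathsf u_1{\downarrow}:[R⅋\bot]\to R,\qquad \mathsf u_2{\downarrow}:(R\otimes1)\to R,$$
$$\mathsf s:[U⅋(R\otimes T)]\to([U⅋R]\otimes T).$$
The switch $\mathsf s$ *moves $U$ into $R$*. In MLSdli it is allowed only if

- $U$ is a copar or an atom other than $\bot$,
- $R$ is a par or an atom other than $1$, and
- $U$ and $R$ interact.

A *proof* rewrites a structure to $1$. Its *length* is its number of steps, and its *cost* is its number of switches.

Every other step removes one atom, so a proof of a structure of size $n$ has length $n-1$ plus its cost. We use two facts from [Kah14]. First, MLSu proves exactly the structures that are provable in the sequent calculus for multiplicative linear logic. Second, $\mathsf u_1{\downarrow}$ and $\mathsf u_2{\downarrow}$ preserve provability.

**Theorem 1.3.** *Let $\ell(n)$ be the least number such that every provable structure of size at most $n$ has an MLSdli proof of length at most $\ell(n)$. Then*
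$$\ell(n)=\Theta\bigl(n\log n/(\log\log n)^2\bigr).$$

The two halves are Theorems 2.6 and 3.4.

**Definition 1.4.** A *plan* for $S$ is a rooted tree whose inner nodes are the copars of $S$. Its leaves partition the atom occurrences other than $\bot$ into *links* $\{a,\bar a\}$ of proper atoms and singletons $\{1\}$. A copar with $k$ factors has $k$ subtrees, its *branches*. The $j$-th branch contains all copars of the $j$-th factor and all its atoms other than $\bot$. Two structures are *linked* if they contain the two ends of a link.

We use two operations on plans.

*Sliding.* Suppose that a factor of $X$ lies wholly in the subtree of some node $w$ of its branch. We can remove $X$ from its place and reinsert it just above $w$, together with its other branches. The result is again a plan.

*Merging.* Let $U,V$ be linked components of a par that are not both atoms. Both lie on the path to the leaf of the link, so one of them, say $V$, is a copar above the other. We move $U$ into the factor of $V$ that contains the end of the link, and say that $V$ *absorbs* $U$. This is a step of MLSdli. It preserves the plan unless $[U⅋V]$ was a whole factor, in which case two copars fuse.

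**Lemma 1.5.** *A structure is provable if and only if it has a plan. Merging preserves provability.*

*Proof.* Bracket the structure and take a cut-free sequent proof with atomic axioms. Its axioms and $\otimes$-rules form a plan, except that a factor of a copar $X$ may itself be a copar $X'$. In that case, slide $X$ to just above $X'$ and contract the two nodes. The same repair applies after a merge.

Conversely, the root $X$ of a plan is a component of the whole structure, and every other component except $\bot$ lies in one branch. Induction gives a sequent proof. ∎

**Proposition 1.6.** *Every provable structure of size $n$ has an MLSu proof of length at most $3n$.*

*Proof.* Delete the components $\bot$. For each factor of the root, move the par of all other components in its branch into that factor, and recurse. This costs at most one switch per factor, and there are fewer than $2n$ factors. ∎

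The next lemma is a form of focusing [And92].

**Lemma 1.7.** *At cost $O(n)$ in MLSdli, a provable structure of size $n$ can be rewritten to a* normal *one, that is, one with a plan such that:*

- **(N1)** *no component of a par is $\bot$, no factor is $1$, and no factor is a par of exactly two components that are linked;*
- **(N2)** *if some end of a link is a factor, then one of its ends is a factor whose branch is that link alone.*

*Proof.* Choose a plan. A violation of (N1) is removed by a unit rule, by $\mathsf{ai}{\downarrow}$, or by a merge. This preserves provability and decreases the number of atoms plus copars. Repeat until (N1) holds.

Then, for each link as in (N2), choose an end that is a factor and slide its copar to just above the link. Later slides do not separate the two. ∎

**Definition 1.8.** Let $S$ be normal. A *part* is a copar or an atom occurrence of $S$. For a node $v$, let $\Gamma_v$ consist of the maximal parts, other than $\bot$, in the subtree of $v$. Passing from a copar $X$ to its branches is called *opening* $X$: it replaces $X$ by the components of its factors. The *link-components* of a set of structures are its connected components under the relation of being linked.

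**Lemma 1.9.**

1. *If $\Gamma_v$ contains no $\bot$, it has a single link-component. Hence a normal structure without $\bot$ is $1$ or has no units.*
2. *One can assign to some parts a link, the* exit *of the part, so that for every $v$ each link-component of $\Gamma_v$ is a rooted tree whose parent edges are the exits.*

*Proof.* The first claim follows by induction on the plan. It excludes $1$ as a component of a par, and (N1) excludes $1$ as a factor.

For the second claim, we build a forest on the proper atoms, in the manner of a switching graph [DR89]. Start with the links. Then treat the copars from the leaves upwards. At $X$, add edges between proper atoms of $X$ in different trees until all of them lie in one tree. The edges obtained in the subtree of $v$ form one tree for each link-component of $\Gamma_v$ that has proper atoms. Root the trees of the final forest.

For a part $F$ with proper atoms, let $x$ be one of least depth. If the parent edge of $x$ is a link, it is the exit of $F$. Now let $F\in\Gamma_v$. If $x$ is the top of the tree of its link-component, then $F$ has no exit. Otherwise the parent edge of $x$ belongs to that tree and leaves $F$. It is therefore a link, and it leads to a part containing an atom of smaller depth. ∎

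## 2. Short Proofs with Lazy and Deep Interaction

Fix a large $n$ and put
$$B=\lceil(\log n)^{1/9}\rceil,\qquad D=2^{B^2}.$$
Let $S$ be a normal structure of size $N\le n$. We give one construction and apply it twice: first when $S$ has no $\bot$, and then in general. The second case calls the first.

### 2.1 Zones and Units

We walk down the plan. At a node $v$, the structure being rewritten has the form
$$[Z_0⅋(T_1\otimes[Z_1⅋(T_2\otimes\cdots(T_k\otimes Z_k)\cdots)])].$$
Each *zone* $Z_i$ is a par of atoms and copars, called *items*, and $Z_k$ is the *front*. The $T_i$, and possibly some items of $Z_0$, have been set aside and are ignored. The other items consist of the parts in $\Gamma_v$, some of which have been merged.

An empty zone is absent from the structure, so that two copars fuse. An item travelling past it then saves one step.

If $k\ge1$, the front has an *anchor*: the components, in $S$, of the factor most recently opened there. An item $\bot$ is deleted at once unless it is the anchor. The *current sequent* is $\Gamma_v$, together with the anchor if that is $\bot$.

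While opening $X$, we regard each factor of $X$ as a front for its branch, with its own anchor. As soon as $X$ lies in $Z_k$, the old anchor of $Z_k$ is cancelled.

**Gathering.** Suppose that a set of items is connected under interaction and contains an item of the front. We *gather* it into the front as follows. Take the items in an order in which each interacts with one already there, and move each inwards, zone by zone. Every zone entered contains the front, so the interaction condition holds.

Gathering into a factor of $X$ is similar. If the next item lies deeper than $X$, we first move $X$ into the zone of that item, with which $X$ interacts. In both cases the cost is $O(k+1)$ per item.

**Zipping.** To *zip* a link, bring the items containing its ends into one zone by moving the outer one inwards. In the smallest par containing both ends, merge the two components that contain them. Repeat until $\mathsf{ai}{\downarrow}$ applies, and apply it. We continue to count the link as a link, and we regard the parts containing its ends as containing $1$.

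**Unlocking.** To *unlock* a sequent that contains $\bot$, zip one link in each link-component that has no unit. If there is still no $1$, zip one link of the sequent. Each time, choose a link with an end that is neither an anchor nor a factor of an unopened copar. Afterwards every link-component contains a unit, and both units occur. The items are therefore connected under interaction.

To gather a *whole branch* into its factor, first gather the link-components that meet the factor. If the sequent of the branch contains $\bot$, unlock it and gather the rest. Otherwise nothing is left, by Lemma 1.9. We gather the whole current sequent into the front in the same way.

### 2.2 Batches

Gathering a few items may require long chains of other items to connect them. We shorten these chains by merging along exits.

Every part starts as a *cluster*. A merge along an exit joins two maximal clusters into a new cluster. Thus a cluster is a subtree in the sense of Lemma 1.9, and it has a top part. When $X$ is opened, all clusters containing $X$ are destroyed, and the clusters that $X$ absorbed become maximal again. An exit is *free* if it joins two maximal clusters.

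A cluster is *keyed* if it contains an end of a zipped link. Keyed clusters will never be merged. The items are the maximal clusters, except that the two ends of a zipped link lie in one item.

Each part is *marked* when it first belongs to a current sequent. Each link $e$ carries a number $a(e)\in[1,8D]$, initially $1$. For a free exit $e$ between $A$ and $A'$, put
$$b(e)=\min(D,|A|+|A'|),$$
where $|A|$ is the number of atoms of $S$ in $A$. A *batch* acts on the current sequent in three stages.

**(a) Choosing terminals.** The marked parts are *terminals*, as is any part that the construction specifies. If $S$ contains $\bot$, we first unlock, and we add as terminals a part containing $1$ and a part containing $\bot$. In that case we also add one terminal in each link-component that has one already. It is taken from a maximal cluster that contains a unit and has no such cluster above it.

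**(b) Following exits.** From each terminal, follow exits until the root is reached or a free exit leads into a keyed cluster. The exits followed are *used*. The parts passed are *visited*, and the exits by which they are reached are their *entries*. A keyed cluster that ends a path is *met* but is not visited by that path. Maximal clusters with a visited part are also met.

Gather all clusters met into the front. They are connected under interaction. Without $\bot$, all paths end at the same root. With $\bot$, each path is joined by links to a unit, and both units are present. The anchor is always marked, so the front is met.

**(c) Merging.** A visit to a part is *quiet* if the part was visited before and, in both this visit and the previous one, it is not a terminal and has the same single entry. Other visits are *noisy*. A cluster met is *special* if it is keyed or has a noisy visit in this batch. A used free exit is *eligible* if neither of its clusters is special. A nonspecial cluster is traversed along a single path, so the eligible exits form disjoint paths.

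First *raise* $a(e)$ to $8D$ for every used free exit that is ineligible or has $a(e)<8b(e)$. Then, as long as some eligible exit has $b(e)<D$, take one with least $b(e)$ and merge along it. Set $a(e)$ to this value $b(e)$, and double the numbers of the at most two adjacent eligible exits, capped at $8D$.

By minimality, the values $b$ of these neighbours at most double. Hence at the end of a batch,
$$a(e)\ge8b(e)\quad\text{for every used exit that is still free.}\tag{1}$$
Finally, unmark all parts of the sequent except those of the anchor.

### 2.3 The Construction

Measure subtrees by their numbers of leaves. The parts in a subtree with $m$ leaves have $O(m)$ atoms. At each inner node, choose a largest branch as the *heavy* one. This divides the plan into *heavy paths*. The other branches at the nodes of a heavy path are its *teeth*.

**Lemma 2.1.** *Consider a heavy path whose top has $m$ leaves and whose teeth have $m_1,m_2,\dots$ leaves. Let $h(s)$ be the sum of those $m_i$ that are smaller than $m/B^s$. There is an $s\in\{1,\dots,B\}$ with*
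$$s\,h(s)\le\frac1{\ln B}\sum_im_i\log_B\frac m{m_i}.$$

*Proof.* We have $\sum_{s\le B}h(s)\le\sum_im_i\log_B(m/m_i)$ and $\sum_{s\le B}1/s>\ln B$. ∎

Fix such an $s$ for each heavy path. A branch is *simple* if it is a leaf, or if $S$ contains $\bot$ but the sequent of the branch does not. Any other tooth is *hard* if $m_i<m/B^s$, and *soft* otherwise.

A *task* follows one heavy path. It starts with $k=0$, or with $k=1$ and a zone $Z_1$ of *rank* $0$. At each copar $X$ on the path, it does the following.

1. If $X$ has a soft tooth and $k\ge1$, run a batch with $X$ as a terminal. This brings $X$ to the front.
2. Gather each hard or simple tooth wholly into its factor, reduce this factor to $1$, and delete the $1$. A hard tooth is reduced by a new task with $k=0$. A leaf is reduced by $\mathsf{ai}{\downarrow}$ and $\mathsf u_1{\downarrow}$. Any other simple branch is reduced by the case without $\bot$.
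3. For each soft tooth, run a batch with its factor as the front. Then gather into that factor all items of the tooth that lie in $Z_1,\dots,Z_k$. Set aside the factor and the items of the tooth in $Z_0$.
4. If there is no soft tooth, $X$ has now been replaced by the components of its heavy factor. Otherwise, let $X$ be the $p$-th node of the path that has a soft tooth. Its soft factors form $T_{k+1}$, and its heavy factor becomes a new front. Run a batch. Let $r$ be maximal with $B^r\mid p$. Gather into the new front every zone of rank at most $r$, other than $Z_0$. Give the front rank $r$ and renumber the zones.

As soon as the rest of the path is simple, we omit any further batch. We gather the whole current sequent into the front and reduce it to $1$ as in step 2. The structure is then $1$ or
$$[Z_0⅋(1\otimes T_1\otimes\dots\otimes T_k)].$$

Each soft tooth is now reduced by a task with $k=1$, whose zone $Z_1$ is the factor of the tooth. There is one exception, called a *reset*. If the number of teeth containing the tooth is divisible by $B$, we gather it wholly into its factor and start with $k=0$. Finally, surplus units are deleted.

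A path has at most $B^s$ soft teeth, so ranks are at most $s$. Ranks decrease strictly towards the front. Thus $k\le s+2$ throughout.

### 2.4 Correctness

**Lemma 2.2.** *The links required for unlocking exist. Moreover, let $C$ be a factor of $S$ that belongs to an unopened copar or serves as an anchor. The factor or front holding the components of $C$ is never a copar. It is $1$ only if the branch of $C$ is a zipped link.*

*Proof.* Let $K$ be a link-component without units, or a whole sequent without $1$. Suppose that the copars occurring in $K$ have $f$ factors in total. Every branch of each of these copars contains a link of $K$. Hence $K$ has at least $1+f/2$ links, and at least $f+2$ proper atoms.

At most two anchors are in force: that of $Z_k$ and that of a factor of $X$. A link-component cannot contain both. Indeed, we gather the link-components meeting the factor before unlocking, and this would have brought $X$ to the front. If $K$ is the whole sequent, then one of its factors or anchors is $\bot$. In either case at most $f+1$ proper atoms of $K$ are factors or anchors. Some proper atom $y$ is therefore neither.

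Let $x$ be the other end of its link. By (N2), $x$ is not an anchor, and if it is a factor of an unopened copar, then its branch is the link alone. The only exception would be a sequent consisting of $x$ and $y$ alone, which is never unlocked.

Now consider $C$. If its branch is a leaf, then $C$ is an atom by (N1), and only atoms of that leaf can enter it.

Otherwise, batches never merge components of $C$, since these are either inside an unopened copar or terminals. If $C$ is an atom, it is not zipped, so it remains a component. If $C$ is a par, a zip unites at most two of its components, and only linked ones. The result contains $1$ and takes no part in later zips. By (N1), at least two components remain. ∎

Consequently the plan stays valid, and every move enters a par or an atom other than $1$. A factor that has become $1$ has nothing left to receive. We never move a $\bot$. It remains to justify the gatherings in steps 3 and 4.

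**Lemma 2.3.** *For every $i\ge1$, each link-component of the current items in $Z_i,\dots,Z_k$ contains a unit or a marked part. Immediately after a batch, these items are connected under interaction.*

*Proof.* Assume the first claim before a batch. Every marked part is gathered together with its path. If $S$ has no $\bot$, the part is thereby linked to the anchor, which stays marked. Otherwise it is linked to a unit, and the front now holds both $1$ and $\bot$. The same is true of every other item brought in. This proves both claims after the batch.

Zipping and emptying zones into the front preserve the first claim. Consider the opening of $X$. If $X$ lies outside $Z_i,\dots,Z_k$ after step 2, then these zones contained nothing from its teeth and are unchanged.

Otherwise, a link-component that is not linked to $X$ passes intact to one branch. The rest breaks into link-components that each contain a component of a factor of $X$. Such a component is a new part, which is marked, or it contains $1$, or it is a cluster absorbed by $X$. The absorbed clusters are joined to new parts by the links along which they were merged. ∎

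### 2.5 Proof Complexity

A heavy path gives rise to at most $3B^B$ batches, and a leaf lies in at most $\log n$ teeth. For large $n$, any path in the plan therefore carries fewer than $D$ batches. Likewise, the sizes of the sequents of all batches sum to $O(ND)$.

Every part is a terminal in the first batch whose sequent contains it. It is marked in at most three batches, because an anchor lasts for at most two. There are $O(N)$ batches, so the number of terminals, summed over all batches, is $O(N)$.

**Lemma 2.4.** *There are $O(N\log D)$ noisy visits.*

*Proof.* Give each batch as its index the number of earlier batches on the same path from the root of the plan. For a dyadic interval $J$ of indices, consider all batches with index in $J$. Let $t_J$ be their total number of terminals.

Let $V$ be the set of parts that these batches visit but never take as terminals. The members of $V$ are pairwise disjoint. For if $F'\subsetneq F$ are both visited, then the first batch containing $F'$ has index in $J$, and $F'$ is a terminal there.

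Each member of $V$ has an entry, and different members have different entries. Every entry is the exit of one of at most $|V|+t_J$ visited parts. So at most $t_J$ members of $V$ have two different entries in these batches. Thus at most $2t_J$ parts are terminals or have two different entries.

A first visit is a visit to a terminal. Charge any other noisy visit to the smallest $J$ that contains both its index and that of the previous visit. The part is among the $2t_J$ just counted, and it is charged to $J$ at most once. Summing over the $O(\log D)$ lengths of intervals proves the claim. ∎

**Lemma 2.5.** *All batches together perform $O(NB^4)$ merges in stage (c) and meet $O(NB^4)$ clusters.*

*Proof.* Each path ends in at most one keyed cluster that it does not visit. By Lemma 2.4, there are $O(N\log D)$ special clusters in total. In one batch, the clusters met form a forest in which each nonspecial cluster has exactly one incoming edge. So the ineligible used free exits number at most twice the special clusters.

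We next count the raises of eligible exits. Let $e$ be eligible, leading from $A$ to $A'$, and let $q$ be the last earlier batch that used $e$. Such a batch exists because the visit entered by $e$ is quiet.

*Claim: $A$ and $A'$ existed at the end of $q$, possibly as nonmaximal clusters, and have not been visited since.*

Every batch that creates $A$, or visits it while it exists, uses $e$. This proves the claim for $A$.

Every batch that creates $A'$, or visits it while it exists, visits its top part. Consider the last earlier batch that visited this part. By quietness, it used the same entry as the present batch. It was therefore also the last batch to visit the next lower part on the present path. Continuing downwards, we find that it used $e$, so it is no later than $q$. This proves the claim for $A'$.

If $e$ was free at the end of $q$, then (1) shows that no raise is needed now. Otherwise $a(e)=|C|$, where $C\supseteq A\cup A'$ is the cluster created by merging along $e$. If $a(e)<8b(e)$, then one of $A,A'$ has size greater than $|C|/16$. It is thus larger than a sixteenth of the cluster into which it was merged. That cluster has since been destroyed, and the present batch is the first to visit the released one.

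An opening destroys a chain $C_0\subset C_1\subset\cdots$ and releases the differences $C_i\setminus C_{i-1}$. Each merged cluster has size less than $D$. Hence only $O(\log D)$ of the differences exceed $|C_i|/16$. Each accounts for at most two raises. There are therefore $O(N\log D)$ raises altogether.

A raise increases $\sum_e\log a(e)$ by at most $\log(8D)$. A merge decreases it by at least $3-2=1$. The sum starts at zero and is nonnegative, so there are $O(N\log^2D)=O(NB^4)$ merges.

Finally, each nonspecial cluster met has an incoming exit. That exit is ineligible, or is merged, or remains eligible with $b(e)=D$. In a sequent of size $m$, at most $2m/D$ exits are of the last kind. These contribute $O(N)$ in total. ∎

**Theorem 2.6.** *Every provable structure of size at most $n$ has an MLSdli proof of length $O(n\log n/(\log\log n)^2)$.*

*Proof.* We show that the construction costs $O(N\log n/\log^2B)$.

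*Hard teeth.* Gathering a hard tooth with $m_i$ leaves costs $O(s\,m_i)$. The sums in Lemma 2.1 telescope along the nested teeth containing each leaf. Over all heavy paths they total at most $N\log_Bn$. The hard teeth therefore cost $O(N\log n/\log^2B)$.

*Resets.* Each leaf takes part in at most $(\log n)/B$ resets. They cost $O(N\log n/B)$.

*Zips.* Each merge within a zip puts a $1$ into a copar that had none. There are at most $N$ such merges. Bringing the ends of the links together costs $O(NB)$.

*Batches.* By Lemma 2.5, they cost $O(NB^5)$.

*Gatherings in steps 3 and 4.* Charge these to the latest *arrival* of each item. An arrival is its release by an opening, its gathering in a batch, its part in a zip, or its move as the copar $X$ in step 2. By Lemma 2.5, there are $O(NB^4)$ arrivals.

After an arrival, the item stays outside $Z_0$ for at most $B$ tasks, because of the resets. Within a task, its rank increases at least once in every $B$ gatherings of step 4. So it is gathered $O(B^2)$ times per task, at cost $O(B)$ each. The total is $O(NB^8)$.

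*Simple branches.* These are disjoint, and gathering them costs $O(NB)$. If $S$ has no $\bot$, they are leaves, and the estimate is complete. If $S$ contains $\bot$, we normalize those that are not leaves and apply the estimate just proved, with the same $B$. That estimate is linear in their sizes.

Since $B^8$ and $(\log n)/B$ are $O((\log n)^{8/9})$, the hard teeth dominate. Lemma 1.7 and $\log B=\Theta(\log\log n)$ finish the proof. ∎

## 3. The Cost of Lazy and Deep Interaction

We now construct structures on which every choice of the threshold in Lemma 2.1 is equally bad, and we show that no other strategy does better.

### 3.1 Combs

Fix $d\ge2$, and put $b=d^3$ and $M_0=b^{2d}$. Let $\mu_i=1/(i(i+1))$ for $1\le i<d$, and $\mu_d=1/d$. Then
$$\sum_{i=\rho}^d\mu_i=1/\rho\qquad(1\le\rho\le d).\tag{2}$$

**Definition 3.1.** For real $M\ge1$, we define a structure $F(M)$ and a set of *main tokens*. These are atoms whose duals occur in $F(M)$. All atoms introduced are fresh.

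If $M<M_0$, then $F(M)$ is the copar of the duals of $\lceil M\rceil$ main tokens.

Otherwise $F(M)$ is a *comb of mass $M$*. List the words over $\{1,\dots,b\}$ of length at most $d$ lexicographically, with prefixes first. Write $w^+$ for the successor of $w$.

- A word $w$ of length $i\ge1$ has a *tooth* $F_w=F(M\mu_ib^{-i})$. The main tokens of the comb are those of its teeth.
- If $i=|w|<d$, then $Q_w$ is a par of $\lceil4dMb^{-i-1}\rceil$ atoms, the *guards* of $w$. For $w\ne\varepsilon$, put $D_w=F_w$.
- If $|w|=d$, take $\lceil Mb^{-d}/d\rceil$ pairs of atoms $y,z$. Then $Q_w$ is the par of the $y$'s, and $D_w$ is the copar of $F_w$ and the $\bar z$'s.

Let $G$ be the par of all these $(\bar y\otimes z)$, and let $E$ be the copar of the duals of all guards of the comb. Put
$$P_w=[Q_w⅋(D_w\otimes P_{w^+})]\quad(w\neq\varepsilon),\qquad F(M)=P_\varepsilon=[G⅋Q_\varepsilon⅋P_1],$$
where $P_{w^+}$ means $E$ for the last word.

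Let $S_N$ be the par of $F(N)$ and its main tokens. It is unit-free, and its atoms are pairwise distinct.

It is also provable. Assume this for the teeth. Consider the sequent consisting of $P_w$, the guards of earlier words, and the main tokens and copars $(\bar y\otimes z)$ belonging to $w$ and to later words. Backward induction on $w\ne\varepsilon$ proves it, using $\vdash y,(\bar y\otimes z),\bar z$. The case $w=1$ gives the claim.

The *tokens* are the main tokens, the guards and the atoms $z$. Their duals are the *targets*. Each triple $y,\bar y,z$ forms a *group*, and every other token is a group by itself.

### 3.2 How Tokens Move

Fix an MLSdli proof of $S_N$. An atom is *alive* until $\mathsf{ai}{\downarrow}$ removes it. As in relation webs [Gug07], two atoms are *par-related* or *copar-related* according to the smallest substructure containing both. The only change of relations among surviving atoms is that a switch makes $U$ copar-related to $T$.

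The targets are pairwise copar-related. So at most one component of any par contains a living target. A token stays par-related to its own target. When it dies, it is copar-related to every other living target.

For an atom $u$ that is not a target, let $\Lambda(u)$ be the set of living targets par-related to $u$. A token *passes* a living target $f$ when a switch makes the two copar-related. Such a switch is a *move* of the token.

**Lemma 3.2.**

1. *Each switch is a move of at most one token.*
2. *Suppose that a token $v$ passes $f$, and that just before this, $u$ is par-related to both $f$ and $\bar v$. Then $\Lambda(v)\subseteq\Lambda(u)$ at that time.*
3. *If a guard is par-related to a living target of some $D_w$ of its comb, then it is par-related to all living targets of $P_w$.*
4. *Let $y,z$ belong to the word $w$. While $z$ is par-related to a living target outside $P_w$, the atom $y$ is alive and par-related to all living targets of $P_w$.*

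*Proof.* We first observe an invariant. If a component of a par has no living target but is par-related to one, then its proper atoms belong to a single group. This holds initially. The death of a target cannot create such a component, because targets are pairwise copar-related. Two such components can be united only if they interact, and then they belong to the same group.

Suppose that $v$ passes $f$ in a switch $[U⅋(R\otimes T)]\to([U⅋R]\otimes T)$. We cannot have $v\in T$ and $f\in U$. In that case $\bar v$ could lie neither in $U$ nor in $(R\otimes T)$, so it would be par-related to $f$, as it is to $v$.

Hence $v\in U$ and $f\in T$, and $U$ has no living target. The invariant gives (1). Moreover $\bar v\in R$. Before the move, $\Lambda(v)$ consists of the living targets of $(R\otimes T)$, and afterwards of those of $R$. In (2), the atom $u$ must lie outside $(R\otimes T)$, which proves the inclusion.

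For (3), consider the set of living targets in any factor. It is empty, or it is the living part of the target set of an original factor or of $S_N$. Indeed, by the depth condition $R$ is a factor, and the new factor $[U⅋R]$ has the targets of $R$ or those of the par that contained $U$. The same description therefore holds for $\Lambda(v)$. For a guard, this set includes its own target in $E$. Any original factor containing targets of both $D_w$ and $E$ contains all targets of $P_w$.

We prove (4) by induction along the proof. Let $f$ be the target outside $P_w$, and let $V$ be the smallest copar containing $f$ and $\bar z$. The atom $y$ is copar-related to $f$ and par-related to $\bar z$, so it lies in $V$. The atom $z$ is par-related to both, so it lies outside $V$. Since $\bar y$ is copar-related to $z$, it also lies outside $V$. Thus the next step cannot remove $y$.

A switch separating $y$ from a target would involve a component without living targets that contains $y$. This component and its sibling would lie inside $V$. By the invariant, $y$ would be its only proper atom. The interaction condition would then require $\bar y$ to lie in $V$, which is impossible. ∎

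### 3.3 Counting the Moves

Assign the moves of guards and of atoms $z$ to their own comb. Assign a move of a main token $x$ to the smallest comb containing $\Lambda(x)$ just before the move, if there is one.

**Lemma 3.3.** *At least $M/2$ moves are assigned to each comb of mass $M$.*

*Proof.* Order the targets of the comb by the words $w$ of their $D_w$, with $E$ last. Let $A_w$ be the set of targets of $P_w$. Let $I_w$ be the set of targets in those $D_{w'}$ for which $w$ is a prefix of $w'$.

For $|w|<d$, let $\gamma_w$ be a guard of $w$ with the fewest moves. Call $w$ *busy* if $\gamma_w$ makes more than $b/(4d)$ moves. Classify each child $wj$ as follows:

- it is *missed* if $\gamma_w$ passes no target of $I_{wj}$;
- it is *cleared* if a single move of $\gamma_w$ passes a target before $I_{wj}$, one in it, and one after it;
- it is *exceptional* otherwise.

An exceptional child contains the first or last target passed in some move. A word that is not busy therefore has at most $b/(2d)$ exceptional children.

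Descend from the empty word by choosing children uniformly. Stop at the first word that is missed, exceptional, busy or of length $d$. The probability of stopping at an exceptional word is at most $1/2$. For each other possible stopping word $u$, we find $Mb^{-|u|}$ moves assigned to the comb. They are moves of tokens belonging to $u$ or its extensions, so different stopping words give different moves. This will prove the lemma.

Write $u_i$ for the prefix of $u$ of length $i$, and put $\gamma_i=\gamma_{u_i}$. When $u_{i+1}$ is cleared, let $t_i$ be the clearing move of $\gamma_i$. Let $f_i$ and $f_i'$ be targets passed in that move, respectively before and after $I_{u_{i+1}}$. By Lemma 3.2(3), $\gamma_i$ is par-related to all living targets of $I_{u_{i+1}}$ until $t_i$, and to none of them afterwards.

*Case 1: $u$ is busy.* Its guards together make at least
$$4dMb^{-|u|-1}\cdot b/(4d)=Mb^{-|u|}$$
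moves.

*Case 2: $u$ is missed.* Let $\rho=|u|$, and let $x$ be a main token with $\bar x\in I_u$. We claim that none of $\gamma_0,\dots,\gamma_{\rho-1}$ passes $\bar x$. This holds for $\gamma_{\rho-1}$ because $u$ is missed.

Assume the claim for $\gamma_{i+1}$, and suppose that $\bar x$ is alive at $t_i$. Then $\gamma_{i+1}$ is alive and par-related to $\bar x$. By Lemma 3.2(3), it is also par-related to $\bar\gamma_i$. By Lemma 3.2(2), we get $f_i\in\Lambda(\gamma_{i+1})$. This is impossible, since $f_i\notin A_{u_{i+1}}$. Thus $\bar x$ dies before $t_i$, and the claim follows for $\gamma_i$.

Put $f_{\rho-1}=\bar\gamma_{\rho-1}$. For every $i<\rho$, both $f_i$ and $\gamma_i$ outlive $x$, and $\gamma_i$ is par-related to $f_i$ and $\bar x$ as long as $x$ is alive. Hence $x$ must pass $f_i$. Just before it does, Lemma 3.2(2) gives
$$f_i\in\Lambda(x)\subseteq A_{u_i}.$$
For $i<j<\rho$ we have $f_i\notin A_{u_j}$, so these are $\rho$ different moves. They are assigned to this comb, because $f_i$ lies outside the tooth containing $\bar x$. By (2), there are at least $Mb^{-\rho}/\rho$ such tokens $x$.

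*Case 3: $|u|=d$ and all nonempty prefixes of $u$ are cleared.* Take a pair $y,z$ of $u$. We claim that $z$ passes $f_i$ before $t_i$, for each $i<d$.

Otherwise, just before $t_i$, Lemma 3.2(4) makes $y$ par-related to $f_i'$ and $\bar\gamma_i$. Lemma 3.2(2) then gives $f_i\in\Lambda(y)\subseteq A_u$, a contradiction.

When $z$ passes $f_i$, the guard $\gamma_i$ is therefore still par-related to $f_i$ and $\bar z$. As in Case 2, we obtain $d$ different moves of $z$. There are at least $Mb^{-d}/d$ such pairs. ∎

**Theorem 3.4.** *For every large $n$, there is a provable unit-free structure of size at most $n$, with pairwise distinct atoms, all of whose MLSdli proofs have length $\Omega(n\log n/(\log\log n)^2)$.*

*Proof.* Let $\varphi(M)$ be the total mass of the combs in $F(M)$. The masses of the teeth of a comb sum to its own mass $M$, and each is at most $M/b$. Induction gives
$$\frac{M\log(M/M_0)}H\le\varphi(M)\le M\log_bM,$$
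where
$$H=\sum_{i=1}^d\mu_i\log\frac{b^i}{\mu_i}=O(\log b\,\log d).$$

Given a large $N$, choose $d$ maximal with $b^{4d}\le N$. Then $d=\Theta(\log N/\log\log N)$ and $\log_bN=O(d)$.

There are at most $2N$ main tokens. A comb of mass $M$ adds at most $8M/d$ guards and $2M/d$ pairs $y,z$. So $S_N$ has size $O(N+\varphi(N)/d)=O(N)$.

By Lemmas 3.2(1) and 3.3, every proof has cost at least
$$\frac{\varphi(N)}2\ge\frac{Nd\log b}{H}=\Omega\Bigl(\frac{Nd}{\log d}\Bigr)=\Omega\Bigl(\frac{N\log N}{(\log\log N)^2}\Bigr).$$
Take $N$ to be a sufficiently small constant multiple of $n$. ∎

**Corollary 3.5.** *Over provable structures of size between $2$ and $n$, the largest ratio of the lengths of shortest proofs in MLSdli and in MLSu is $\Theta(\log n/(\log\log n)^2)$.*

*Proof.* The shortest MLSu proof of a structure of size $m$ has length between $m-1$ and $3m$, by Proposition 1.6. Apply Theorems 2.6 and 3.4. ∎

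## 4. Discussion

We have determined, up to a constant factor, what the three restrictions on the switch cost in proof length. They lose some short proofs, but the loss is sublogarithmic. Units and repeated atoms do not increase the worst-case order.

The rule of MLSdli is the most restrictive of the eight switch rules in [Kah14], so Theorem 2.6 holds for all eight systems. Our lower bound uses all three conditions. Laziness and interaction keep the tokens apart, and depth is used in Lemma 3.2(3). We have not determined the order of the shortest proofs when laziness is kept but one of the other conditions is dropped.

The construction starts from a sequent proof. It shows that short restricted proofs exist, but it does not bound the effort of finding one. It would be interesting to know whether the same order governs the restricted switch in the presence of the exponentials.
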